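# A maximum-principle proof of the shallow-water limit over a step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paulsen recently proved that linear water waves over a step of height $\gamma$ converge in $H^1$ to the solution of a shallow-water transmission problem. The rate is $\mu^{1/2}+\gamma\mu^{1/4}$, where $\mu$ is the shallowness parameter. We give a short, self-contained proof. The only estimate that uses the shape of the step is obtained by comparing the stream function with two elementary harmonic barriers. The proof also weakens the hypotheses on the data, and the same estimate shows that the exponent $1/4$ is optimal.

## 1. Introduction

### The problem

Let $0<\mu<1$ and $0<\gamma\le\frac12$. Put
$$\varepsilon=\sqrt\mu,\qquad h_-=1,\qquad h_+=1-\gamma,\qquad h=h_\pm\ \text{ on }\ \mathbb R_\pm=\{\pm x>0\}.$$
The fluid domain is $\Omega=\{(x,y):-h(x)<y<0\}$.

All functions are real. We write $\|\cdot\|$ and $\|\cdot\|_k$ for the norms of $L^2=L^2(\mathbb R)$ and $H^k=H^k(\mathbb R)$, and $\langle\cdot,\cdot\rangle$ for the duality extending the $L^2$ product. As in [P], $\dot H^k=\{\psi:\psi'\in H^{k-1}\}$, with seminorm $\|\psi'\|_{k-1}$.

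We call $w$ *harmonic* if $\varepsilon^2w_{xx}+w_{yy}=0$. On the domain under consideration, set
$$a(w,v)=\iint(\varepsilon^2w_xv_x+w_yv_y).$$
For $\psi\in\dot H^1$, the velocity potential $\phi$ is the variational solution of the mixed problem: $\nabla\phi\in L^2(\Omega)$, $\phi(\cdot,0)=\psi$, and $a(\phi,v)=0$ for all $v\in H^1(\Omega)$ vanishing at $y=0$. The Dirichlet–Neumann operator $\mathcal G\psi=\mu^{-1}\phi_y(\cdot,0)$ and the discharge $\mathcal Q\psi$ are defined by
$$\langle\mathcal G\psi,v(\cdot,0)\rangle=\mu^{-1}a(\phi,v)\quad(v\in H^1(\Omega)),\qquad \mathcal Q\psi=\int_{-h}^0\phi_x\,dy .$$

The linear water-wave equations are
$$\zeta_t=\mathcal G\psi,\qquad \psi_t=-\zeta. \tag{WW}$$
The shallow-water transmission problem is
$$\zeta_t+q_x=0,\quad q_t+h\zeta_x=0\quad(x\ne0),\qquad \zeta\text{ and }q\text{ continuous at }x=0. \tag{SW}$$
A function in $H^1(\mathbb R_-)\oplus H^1(\mathbb R_+)$ with no jump at $0$ is the same thing as a function in $H^1(\mathbb R)$. We therefore encode the transmission conditions by working in $H^1$.

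**Theorem 1.** *Suppose that $\zeta^{\rm in}$ and $\partial_x\psi^{\rm in}$ belong to $H^3$ and vanish at $x=0$ together with their first two derivatives. Put $N=\|\zeta^{\rm in}\|_3+\|\partial_x\psi^{\rm in}\|_3$. Then $q^{\rm in}=\mathcal Q\psi^{\rm in}$ belongs to $H^1$, and for every $T>0$:*

* *(WW) has a unique solution $(\zeta,\psi)\in C([0,T];H^1\times\dot H^1)$ with data $(\zeta^{\rm in},\psi^{\rm in})$;*
* *(SW) has a unique solution $(\zeta^{\rm sw},q^{\rm sw})\in C([0,T];H^1\times H^1)$ with data $(\zeta^{\rm in},q^{\rm in})$.*

*With $q=\mathcal Q\psi$ and an absolute constant $C$, for all $t\in[0,T]$,*
$$\sup_{[0,t]}\|\zeta-\zeta^{\rm sw}\|_1+\sup_{[0,t]}\|q-q^{\rm sw}\|_1\le C\,(\sqrt\mu+\gamma\mu^{1/4})\,(1+t)\,N .$$

### Previous results

The transmission conditions go back to Lamb [La, Art. 176]. Bartholomeusz [B] recovered Lamb's reflection coefficient as the long-wave limit of the time-harmonic problem. For smooth bottoms, the shallow-water limit is justified even in the nonlinear case; see [AL, L]. Cathala [C] derived shallow-water models over polygonal bottoms by conformal mapping. Iguchi and Lannes [IL] developed the well-posedness theory of hyperbolic transmission problems.

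The best previous result for the initial value problem over a step is due to Paulsen [P, Theorem 4.6]. It gives the conclusion of Theorem 1 for $\mu,\gamma\in(0,\frac12)$ and for data in $H^5\times\dot H^6$ that vanish on a fixed interval $[-c_0,c_0]$, with the norm of that space in place of $N$. To our knowledge, his is the only earlier proof. It uses:

* a scale of spaces built on fractional powers of $\mathcal G$, together with Rellich identities;
* the Schwarz–Christoffel map of the step and estimates for its derivatives;
* commutator and kernel estimates for Fourier multipliers;
* a Kreiss symmetrizer from [IL].

### What is new

The main contribution is the proof, which uses none of these tools and no result of [P]. We work with the stream function, which vanishes on the bottom, so the maximum principle applies without any analysis of the corners. The resulting pointwise estimate, Proposition 4, yields both the consistency of (SW) and the uniform bounds on the data.

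Theorem 1 contains Paulsen's theorem. It needs two fewer derivatives, requires vanishing only at the point $x=0$, and has a constant independent of $c_0$. Section 5, which is not needed for Theorem 1, shows that the rate $\mu^{1/4}$ cannot be improved for a fixed step.

We keep from [P] the plan of treating $(\zeta,q)$ as an approximate solution of (SW) and recovering space derivatives from time derivatives. Stream-function formulations of linear water waves are classical (see for example [KB]). So are exponential barriers of Phragmén–Lindelöf type (see [PW]).

Besides the Fourier transform, basic Sobolev space theory and the Lax–Milgram lemma, we use three textbook facts.

* **Reflection.** A harmonic $H^1$ function with zero Dirichlet (respectively Neumann) datum on $y=0$ has a harmonic odd (respectively even) extension.
* **Interior estimates** [GT, Theorem 2.10]. If $\Delta w=0$ in a disc of radius $\frac12$, its derivatives of order $j$ at the centre are bounded by $C_j\sup|w|$.
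* **Stone's theorem** [EN, Theorem II.3.24]. A skew-adjoint operator $A$ on a Hilbert space generates a strongly continuous group of isometries $e^{-tA}$. For $U^{\rm in}\in D(A)$, the function $e^{-tA}U^{\rm in}$ is the unique classical solution of $U_t+AU=0$ with that datum.

In Sections 2–4, constants $C$ depend at most on an order of differentiation.

## 2. The stream function

Let $S_\pm=\mathbb R\times(-h_\pm,0)$, so that $S_+\subset\Omega\subset S_-$. Let $\omega$ be one of these three domains. Its *top* is the line $y=0$. Its *bottom* is the rest of its boundary, including the vertical wall when $\omega=\Omega$.

Let $V(\omega)$ be the space of $H^1(\omega)$ functions that vanish on the bottom. The depth is at most $1$, so integrating upward from the bottom gives
$$\iint_\omega v^2\le a(v,v),\qquad \|v(\cdot,0)\|^2\le a(v,v)\qquad(v\in V(\omega)). \tag{1}$$

A harmonic $w\in H^1(\omega)$ has a Dirichlet datum $w(\cdot,0)\in H^{1/2}$. It also has a Neumann datum $w_y(\cdot,0)\in H^{-1/2}$, defined by Green's formula
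$$\langle w_y(\cdot,0),v(\cdot,0)\rangle=a(w,v)\qquad(v\in V(\omega)).$$
By (1) and Lax–Milgram, either datum can be prescribed arbitrarily, and it determines a unique harmonic $\theta\in V(\omega)$.

For $\omega=\Omega$ this defines mutually inverse symmetric isomorphisms
$$\Lambda:H^{1/2}\to H^{-1/2},\quad \theta(\cdot,0)\mapsto\theta_y(\cdot,0),\qquad\qquad K=\Lambda^{-1}.$$
For fixed parameters, $\langle\Lambda q,q\rangle=a(\theta,\theta)$ is the square of an equivalent norm on $H^{1/2}$. Moreover,
$$\|q\|^2\le\langle\Lambda q,q\rangle,\qquad \langle u,Ku\rangle\le\|u\|^2 . \tag{2}$$
The first inequality follows from (1). Applied to $q=Ku$, it gives $\|Ku\|\le\|u\|$, and hence the second.

For $\omega=S_\pm$, the corresponding operators $\Lambda_\pm$ and $K_\pm$ are the Fourier multipliers with symbols $\varepsilon\xi\coth(\varepsilon h_\pm\xi)$ and its reciprocal. Since $1\le s\coth s\le1+|s|$,
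$$\|\Lambda_\pm f-f/h_\pm\|\le\varepsilon\|f'\|,\qquad \|K_\pm f\|_k\le\|f\|_k . \tag{3}$$

**Lemma 2.** *For $\psi\in\dot H^1$ we have $\mathcal Q\psi=K\psi'$ and $\mathcal G\psi=-(K\psi')'$.*

*Proof.* Extend the field $(\phi_x,\mu^{-1}\phi_y)$ by zero to the half-plane $y<0$. By the variational equation for $\phi$, it is divergence free. It therefore equals $(\theta_y,-\theta_x)$ for some $\theta\in H^1_{\rm loc}$, which we normalize to vanish below the bottom. Then $\theta=\int_{-h}^y\phi_x$ in $\Omega$, so $\theta\in V(\Omega)$ and $\theta(\cdot,0)=\mathcal Q\psi$.

For smooth $v$ with compact support in $\Omega\cup\{y=0\}$, integration by parts gives
$$a(\theta,v)=\iint_\Omega(\phi_xv_y-\phi_yv_x)=\langle\psi',v(\cdot,0)\rangle .$$
Thus $\theta$ is harmonic with Neumann datum $\psi'$, which means $\mathcal Q\psi=K\psi'$. Taking $v=v(x)$ in the definition of $\mathcal G$ gives $\mathcal G\psi=-(\mathcal Q\psi)'$. ∎

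In the unknowns $(\zeta,q)$, the water-wave equations thus read
$$\zeta_t+q_x=0,\qquad \Lambda q_t+\zeta_x=0 .$$
System (SW) is obtained by replacing $\Lambda$ with $1/h$.

## 3. Two barriers

We first record the weak maximum principle in the form we need.

**Lemma 3.** *Let $w\in H^1(\omega)$ be harmonic. Let $B$ be harmonic on $\mathbb R^2$ and nonnegative on $\omega$, with $|w|\le B$ on the bottom. On the top, assume either that $|w|\le B$, or that $w_y(\cdot,0)\in L^2$ and $|w_y|\le B_y$. Then $|w|\le B$ in $\omega$.*

*Proof.* The function $z=\max(w-B,0)$ is at most $|w|$, so it lies in $L^2(\omega)$. For $\chi=\chi(x)\in C_c^\infty(\mathbb R)$, both $\chi z$ and $\chi^2z$ belong to $V(\omega)$. Under either hypothesis on the top, Green's formula gives
$$0\ge a(w-B,\chi^2z)=a(\chi z,\chi z)-\varepsilon^2\iint(\chi')^2z^2 .$$
By (1), $\iint\chi^2z^2\le\iint(\chi')^2z^2$. Letting $\chi\to1$ pointwise with $\sup|\chi'|\to0$ gives $z=0$. The same argument applies to $-w$. ∎

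For $f\in H^1$, define
$$m(f)=\sup_x e^{-|x|/\varepsilon}|f(x)|\ \le\ \|f\|_1 .$$
The key estimate compares the step with the two flat bottoms.

**Proposition 4.** *Let $f\in H^1$, and let $M$ stand for either $\Lambda$ or $K$. Then $r_\pm=Mf-M_\pm f$ is smooth, and*
$$|\partial_x^jr_\pm(x)|\le C\,\gamma\,m(f)\,\varepsilon^{-j}e^{\mp x/\varepsilon}\qquad(x\in\mathbb R,\ j\ge0). \tag{4}$$
*Moreover, $m(Kf)\le4m(f)$.*

*Proof.* Write $m=m(f)$. Let $\theta\in V(\Omega)$ and $\theta_\pm\in V(S_\pm)$ be harmonic, with Dirichlet datum $f$ if $M=\Lambda$, and with Neumann datum $f$ if $M=K$. We will use that $\sin1$ and $\cos1$ both exceed $\frac12$.

*First barrier.* The function
$$B=4m\cosh(x/\varepsilon)\sin(1+y)$$
is harmonic and is nonnegative on $S_-$. On the top, both $B\ge|f|$ and $B_y\ge|f|$. Lemma 3 gives $|\theta|\le B$ in $\Omega$ and $|\theta_-|\le B$ in $S_-$. Taking $y=0$ when $M=K$ proves $m(Kf)\le4m$. Note also that
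$$B\le4\gamma m\,e^{|x|/\varepsilon}\qquad\text{for }-1\le y\le-1+\gamma. \tag{5}$$

*Second barrier.* Consider $w_-=\theta-\theta_-$ on $\Omega$ and $w_+=\theta-\theta_+$ on $S_+$.

* On the bottom of $\Omega$, we have $w_-=0$ where $x<0$, and $w_-=-\theta_-$ where $x\ge0$.
* On the bottom of $S_+$, we have $w_+=0$ where $x>0$, and $w_+=\theta$ where $x<0$.

By (5), on these bottoms $|w_\pm|$ is at most the harmonic function
$$B_\pm=8\gamma m\,e^{\mp x/\varepsilon}\cos y .$$
On the top, $w_\pm$ has zero Dirichlet or zero Neumann datum, while $B_\pm\ge0$ and $\partial_yB_\pm=0$. Lemma 3 gives $|w_\pm|\le8\gamma m\,e^{\mp x/\varepsilon}$.

By reflection, $w_\pm$ extends harmonically to $|y|<\frac12$ with the same bound. Now $r_\pm=\partial_yw_\pm(\cdot,0)$ if $M=\Lambda$, and $r_\pm=w_\pm(\cdot,0)$ if $M=K$. The interior estimates in the variables $(x/\varepsilon,y)$ give (4). ∎

Integrating (4) over the half-line on which it decays gives
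$$\|r_\pm\|_{H^k(\mathbb R_\pm)}\le C\gamma\,\varepsilon^{1/2-k}m(f). \tag{6}$$
Take $M=\Lambda$ and $k=0$, and use (3) on each half-line. This gives the **consistency estimate**
$$\|\Lambda f-f/h\|\le C(\varepsilon+\gamma\sqrt\varepsilon)\,\|f\|_1\qquad(f\in H^1). \tag{7}$$
In particular, $\|\Lambda f\|\le C\|f\|_1$.

The case $M=K$ will control the initial data. For $k\ge1$ and $f\in H^k$, put
$$[f]_k=\|f\|_k+\varepsilon^{1/2-k}m(f).$$

**Lemma 5.** *For $f$ in the indicated Sobolev space:*

* (a) *$[Kf]_k\le C[f]_k$ for $f\in H^k$, $k\ge1$.*
* (b) *$[f']_{k-1}\le C[f]_k$ for $f\in H^k$, $k\ge2$.*
* (c) *$[f]_3\le C\|f\|_3$ for $f\in H^3$ with $f(0)=f'(0)=f''(0)=0$.*

*Proof.* (a) We have $Kf=K_\pm f+r_\pm\in H^k_{\rm loc}(\mathbb R)$. Apply (3) and (6) on each half-line, and use $m(Kf)\le4m(f)$.

(b) On the unit interval, $\sup|g'|\le C(\sup|g|+\|g^{(k)}\|_{L^2(0,1)})$. To see this, subtract the Taylor polynomial of degree $k-1$ and use the equivalence of norms on such polynomials. Rescaling to $[x,x+\varepsilon]$ and multiplying by $e^{-|x|/\varepsilon}$ gives
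$$\varepsilon\,m(f')\le C\big(m(f)+\varepsilon^{k-1/2}\|f^{(k)}\|\big).$$
Multiply by $\varepsilon^{1/2-k}$.

(c) Taylor's formula and Cauchy–Schwarz give $|f(x)|\le|x|^{5/2}\|f'''\|$. Hence $m(f)\le C\varepsilon^{5/2}\|f'''\|$. ∎

## 4. Proof of Theorem 1

**Step 1: two groups of isometries.** For $U=(\zeta,q)$, define
$$\begin{aligned}
&\mathcal H=L^2\times H^{1/2}, &&\|U\|_{\mathcal H}^2=\|\zeta\|^2+\langle\Lambda q,q\rangle, &&AU=(q',K\zeta'), &&D(A)=H^{1/2}\times H^1,\\
&\mathcal H_0=L^2\times L^2, &&\|U\|_{\mathcal H_0}^2=\|\zeta\|^2+\langle q/h,q\rangle, &&A_0U=(q',h\zeta'), &&D(A_0)=H^1\times H^1 .
\end{aligned}$$
In both cases, the scalar product of the image of $U$ with $(z,p)$ is
$$\langle q',z\rangle+\langle\zeta',p\rangle .$$
This form is antisymmetric on the stated domain. It is continuous in $U$ for the norm of $\mathcal H$ exactly when $z'\in H^{-1/2}$ and $p'\in L^2$, that is, when $(z,p)\in D(A)$. It is continuous for the norm of $\mathcal H_0$ exactly when $z',p'\in L^2$. Thus $A$ and $A_0$ are skew-adjoint, and Stone's theorem applies to both.

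The graph norm of $A_0$ is uniformly equivalent to $\|\cdot\|_1$. For $A$ we have $\|AU\|_{\mathcal H}^2=\|q'\|^2+\langle\zeta',K\zeta'\rangle$. By (2) and (7),
$$\|q\|_1\ \le\ \|U\|_{D(A)}:=\|U\|_{\mathcal H}+\|AU\|_{\mathcal H}\ \le\ C\|U\|_1 , \tag{8}$$
where the upper bound is for $U\in H^1\times H^1$.

**Step 2: uniform bounds.** Let $U^{\rm in}=(\zeta^{\rm in},q^{\rm in})$. By Lemma 2, $q^{\rm in}=K\partial_x\psi^{\rm in}$. Apply $[\cdot]_k$ to pairs by summing over the components.

Lemma 5(c) and (a) give $[U^{\rm in}]_3\le CN$. Lemma 5(b) and (a) give $[AU]_{k-1}\le C[U]_k$ for $k=2,3$. Hence
$$\|A^jU^{\rm in}\|_1\le CN\qquad(j=0,1,2).$$
In particular $q^{\rm in}\in H^1$. Since $H^1\times H^1\subset D(A)$, we also have $U^{\rm in}\in D(A^3)$.

Therefore $U=(\zeta,q):=e^{-tA}U^{\rm in}$ belongs to $C^2(\mathbb R;D(A))$. The group preserves the graph norm, so (8) gives
$$\|\partial_t^jq(t)\|_1\le\|A^jU^{\rm in}\|_{D(A)}\le CN\qquad(j=0,1,2,\ \ t\in\mathbb R). \tag{9}$$

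**Step 3: existence and uniqueness.** By (7), $\zeta_x=-\Lambda q_t$ is continuous in time with values in $L^2$. Thus $U\in C(\mathbb R;H^1\times H^1)$.

Put $\psi=\psi^{\rm in}-\int_0^t\zeta\,ds$. Then $\psi\in C(\mathbb R;\dot H^1)$ and $\psi_x=\Lambda q$. By Lemma 2, $q=\mathcal Q\psi$ and $(\zeta,\psi)$ solves (WW).

For any solution of (WW) in $C([0,T];H^1\times\dot H^1)$, the equations give $\zeta\in C^1([0,T];H^{-1/2})$ and $\psi_x\in C^1([0,T];L^2)$. We may therefore compute
$$\tfrac12\tfrac d{dt}\big(\|\zeta\|^2+\langle\psi_x,K\psi_x\rangle\big)=\langle K\psi_x,\zeta_x\rangle-\langle\zeta_x,K\psi_x\rangle=0 .$$
Zero data thus force $\zeta=0$, and then $\psi=0$. This proves uniqueness.

Solutions of (SW) in $C([0,T];H^1\times H^1)$ are exactly the classical solutions of $U_t+A_0U=0$. So $U^{\rm sw}=e^{-tA_0}U^{\rm in}$ is the unique one with datum $U^{\rm in}$.

**Step 4: the error.** The difference $W=U-U^{\rm sw}$ lies in $C(\mathbb R;D(A_0))\cap C^1(\mathbb R;\mathcal H_0)$ and satisfies
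$$W_t+A_0W=F:=\big(0,\,-h(\Lambda q_t-q_t/h)\big),\qquad W(0)=0 .$$
By (7) and (9), $F\in C^1(\mathbb R;\mathcal H_0)$ and
$$\|F\|_{\mathcal H_0}+\|F_t\|_{\mathcal H_0}\le\rho:=C(\varepsilon+\gamma\sqrt\varepsilon)N .$$
Duhamel's formula and its time derivative are
$$W(t)=\int_0^te^{-sA_0}F(t-s)\,ds,\qquad W_t(t)=e^{-tA_0}F(0)+\int_0^te^{-sA_0}F_t(t-s)\,ds .$$
For $t\ge0$ they give
$$\|W(t)\|_{\mathcal H_0}\le t\rho,\qquad \|A_0W(t)\|_{\mathcal H_0}=\|F(t)-W_t(t)\|_{\mathcal H_0}\le(2+t)\rho .$$
Hence $\|W(t)\|_1\le C(1+t)\rho$. Since $\varepsilon=\sqrt\mu$, Theorem 1 follows. ∎

## 5. The exponent 1/4 is optimal

The numerical experiments in [P, §5] suggested that the sharp rate for a step might be $\mu^{1/2}$. In the setting of the theorem it is $\mu^{1/4}$, even for smooth data supported away from the step.

**Proposition 6.** *Let $g\in C_c^\infty(\mathbb R_-)$ and $t>0$, with $g'(-t)\ne0$. Take $\zeta^{\rm in}=g$ and $\psi^{\rm in}=0$. There are $c,C>0$, depending only on $g$ and $t$, such that*
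$$\|\partial_x(\zeta-\zeta^{\rm sw})(t)\|\ge c\,\gamma\mu^{1/4}-C\mu^{1/2}.$$

*Proof.* Put $\sigma=\sqrt{1-\gamma}$ and $R=(1-\sigma)/(1+\sigma)$. Direct substitution shows that the solution of (SW) is
$$(\zeta^{\rm sw},q^{\rm sw})=\begin{cases}\tfrac12g(x-t)\,(1,1)+\tfrac12\big(g(x+t)+Rg(-x-t)\big)\,(1,-1),&x<0,\\[3pt] \tfrac1{1+\sigma}\,g(x/\sigma-t)\,(1,\sigma),&x>0 .\end{cases}$$
So $\zeta^{\rm sw}_x$ is uniformly Lipschitz on each half-line, and its jump at $0$ is $\gamma g'(-t)/(\sigma+\sigma^2)$.

Write $\delta v(x)=v(x)-v(-x)$, and let $I=(0,\eta\varepsilon)$ with $0<\eta\le1$. Then
$$|\delta\zeta_x^{\rm sw}|\ge\tfrac12\gamma|g'(-t)|-C\varepsilon\qquad\text{on }I .$$

For the water wave, let $f=-q_t(t)$. By (9), $\|f\|_1\le C$. In the notation of Proposition 4,
$$\zeta_x=\Lambda f=f+(\Lambda_-f-f)+r_- .$$
On $I$ we have $|\delta f|\le C\sqrt\varepsilon$ by Cauchy–Schwarz, and $|\delta r_-|\le C\gamma\eta$ by (4) with $j=1$. By (3), $\|\Lambda_-f-f\|\le C\varepsilon$. Therefore
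$$\sqrt2\,\|\zeta_x-\zeta_x^{\rm sw}\|\ge\|\delta(\zeta_x-\zeta_x^{\rm sw})\|_{L^2(I)}\ge\gamma\sqrt{\eta\varepsilon}\,\big(\tfrac12|g'(-t)|-C\eta\big)-C\varepsilon ,$$
with $C$ independent of $\eta$. Choose $\eta$ so that $C\eta\le\frac14|g'(-t)|$. ∎
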